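\documentclass[onecolumn,amsmath,amssymb,nofootinbib]{revtex4}
\numberwithin{equation}{section}
\newcommand{\re}{\mathop{\rm Re}}

\begin{document}

\title{ALL SOLUTIONS OF THE GRAVITON--GHOST BBGKY CHAIN:\\
ARBITRARY EXPANSION LAWS AS SELF--CONSISTENT STATES\\
OF ONE--LOOP QUANTUM GRAVITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the one--loop theory of Marochnik, Usikov and Vereshkov, the isotropic Universe obeys Einstein's equations coupled to a BBGKY chain for the graviton--ghost spectral function. Three exact solutions containing modes of horizon scale were known. We find all smooth solutions, together with quantum states that produce them. Every smooth scale factor solves the system. On every compact time interval, every solution of the chain is reproduced in real time by a state with a finite density of quanta and absolutely convergent moments. This includes the De Sitter solution, which previously required a redefinition of divergent integrals, and the accelerating solution which was thought to be of purely instanton nature. Compactness cannot be dropped, because no condensate of finite energy sustains either of these solutions forever. We then leave the ghosts in their vacuum. Classical graviton ensembles satisfy $-\varepsilon/3\leqslant p\leqslant\varepsilon$, and they reproduce exactly, near a given instant, every conserved source for which these inequalities are strict. Squeezed states remove this restriction near every instant at which $H$ and $\dot H$ do not both vanish. The last result holds also in conventional semiclassical gravity: near such an instant, every smooth flat isotropic metric solves the renormalized semiclassical Einstein equations in some Hadamard state of a massless minimally coupled field.
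\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A self--consistent cosmological model consists of a geometry and a quantum state whose averaged energy--momentum tensor generates that geometry. For gravitons the two are coupled in an essential way, since the graviton field is massless but not conformally invariant. The basic question is which expansion laws such a system admits.

Short gravitational waves act as radiation \cite{Isaacson,GW}, and frozen long waves have $p=-\varepsilon/3$ \cite{ABM}. Sahni found that relic gravitons can imitate the equation of state of a power--law background \cite{Sahni}. A closed description of all wavelengths was given by Marochnik, Usikov and Vereshkov \cite{MUV,MUVold}. In their theory Faddeev--Popov ghosts cancel the zero--point divergences, and the moments of the remaining spectral function obey a Bogolyubov--Born--Green--Kirkwood--Yvon (BBGKY) chain. They obtained three exact solutions: an oscillating Universe, a Universe with logarithmically slow acceleration, and De Sitter space. The first was realized by coherent states. The third required either a redefinition of divergent integrals or imaginary time. The second was realized in imaginary time only. They conjectured that other solutions exist and asked for a way of finding them. The later review \cite{M17} lists the same three.

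In conventional semiclassical gravity, the rigorous results on cosmological models concern mainly the initial value problem \cite{PS,GS,MPS} and special families of solutions \cite{GRS}. Gottschalk and Siemssen \cite{GS} use a hierarchy of moments closely related to the BBGKY chain, and they stress that a sequence of moments need not come from a positive state. The geometry is prescribed in advance by Sanders \cite{Sanders}, who classified the symmetric quasi--free states supporting the static Einstein Universe.

Here we prescribe an arbitrary time--dependent geometry and construct the state. Our main result is that {\it on compact time intervals the graviton--ghost theory admits every smooth expansion law, and every solution of its BBGKY chain comes from a state in real time.} We also show that {\it locally in time the freedom of the expansion law survives when no ghosts are excited.} To our knowledge, neither statement has been obtained before.

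The tools are classical. Transformation operators \cite{Marchenko} and expansions in squares of solutions, an idea going back to Borg \cite{Borg}, come from inverse spectral theory. We also use the theorem of Boas on signed moments \cite{Boas} and a compactness argument familiar from the uncertainty principle \cite{AB}. The forms in which we need them are proved in the Appendix. The additional step, which makes the ghost--free results possible, is an iteration that keeps the spectral function positive.

Section \ref{basic} fixes the equations and the class of states. The chain is solved in Section \ref{chain}. In Section \ref{states} we construct states for all its solutions and show why the time interval must be compact. Section \ref{noghost} treats gravitons alone, first in classical and then in squeezed states, and transfers the result to conventional semiclassical gravity. The scope of the results is discussed in Section \ref{disc}.

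We set $c=1$ and $\varkappa=8\pi G$. Comoving coordinates are dimensionless. The letters $C$, $C_j$ denote constants that may change from line to line.

\section{Basic Equations}\label{basic}

\subsection{Gravitons and Ghosts in the Isotropic Universe}

We take the equations of the theory from Section III of \cite{MUV}. The metric is $ds^2=a^2(d\eta^2-d{\bf x}^2)$. Primes denote $d/d\eta$, dots denote $d/dt=a^{-1}d/d\eta$, and
\[
H=\frac{\dot a}{a}\ ,\qquad h=\frac{a'}{a}\ ,\qquad V=\frac{a''}{a}=a^2(\dot H+2H^2)\ .
\]
By an {\it expansion law} we mean a positive $C^\infty$ function $a$ on an open time interval $I$.

The graviton and bosonized ghost operators are
\[
\hat\psi_{{\bf k}\sigma}=\sqrt{4\varkappa\hbar}\,\bigl(\hat c_{{\bf k}\sigma}f_k+\hat c^+_{-{\bf k}-\sigma}f_k^*\bigr)\ ,\qquad
\hat\vartheta_{\bf k}=\sqrt{4\varkappa\hbar}\,\bigl(\hat a_{\bf k}f_k+\hat b^+_{-{\bf k}}f_k^*\bigr)\ .
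\]
The ladder operators obey Bose commutation relations. The functions $f_k$ solve the mode equation
\begin{equation}
y''+2hy'+k^2y=0\ ,\qquad\text{equivalently}\qquad (ay)''+(k^2-V)\,ay=0\ ,
\label{mode}
\end{equation}
with $a^2(f_kf_k^{*\prime}-f_k^*f_k')=i$. This normalization allows us to write
\begin{equation}
a^2|f_k|^2=\frac{1}{2\epsilon_k}\ ,\qquad f_k'=-(s_k+i\epsilon_k)f_k
\label{es}
\end{equation}
with $\epsilon_k>0$ and $s_k$ real. We allow any basis that is continuous in $k>0$ and has the usual short--wave behaviour
\begin{equation}
\epsilon_k=k-\frac{V}{2k}+o(k^{-1})\ ,\qquad s_k=h+o(1)\ ,\qquad k\to\infty\ .
\label{uv}
\end{equation}
Such a basis exists on every compact interval (Section \ref{vac}).

A homogeneous, isotropic and unpolarized state enters the observables through
\[
\nu_g=\langle\hat c^+_{{\bf k}\sigma}\hat c_{{\bf k}\sigma}\rangle\ ,\quad
u_g=\langle\hat c_{-{\bf k}-\sigma}\hat c_{{\bf k}\sigma}\rangle\ ,\quad
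\nu_{gh}=\langle\hat a^+_{\bf k}\hat a_{\bf k}\rangle=\langle\hat b^+_{\bf k}\hat b_{\bf k}\rangle\ ,\quad
u_{gh}=\langle\hat b_{-{\bf k}}\hat a_{\bf k}\rangle\ .
\]
The zero--point contributions cancel, and the spectral function and its moments are
\begin{equation}
W_{\bf k}=16\varkappa\hbar\left\{(\nu_g-\nu_{gh})|f_k|^2+\re\left[(u_g-u_{gh})f_k^2\right]\right\}\ ,\qquad
W_j=\sum_{\bf k}\frac{k^{2j}}{a^{2j}}W_{\bf k}\ ,
\label{W}
\end{equation}
where $\sum_{\bf k}=\int_0^\infty k^2dk/2\pi^2$. Let $\Pi_{\bf k}$ be the expression for $W_{\bf k}$ with $f_k$ replaced by $f_k'$. The gradient and kinetic sums
\[
X=\sum_{\bf k}k^2W_{\bf k}=a^2W_1\ ,\qquad Y=\sum_{\bf k}\Pi_{\bf k}
\]
determine the energy density and pressure:
\begin{equation}
8\varkappa a^2\varepsilon_g=X+Y\ ,\qquad 8\varkappa a^2p_g=Y-\tfrac13X\ .
\label{ep}
\end{equation}
Equation (\ref{mode}) gives
\begin{equation}
a^2D\equiv W_0''+2hW_0'=2(Y-X)\ ,\qquad (X+Y)'=-4hY\ .
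\label{XY}
\end{equation}
The second relation is the conservation law $\dot\varepsilon_g+3H(\varepsilon_g+p_g)=0$.

We admit an additional smooth conserved source $(\varepsilon_m,p_m)$, for example a $\Lambda$--term and dust. Einstein's equations then read
\begin{equation}
\varepsilon_g=\varepsilon_*\equiv\frac{3H^2}{\varkappa}-\varepsilon_m\ ,\qquad
p_g=p_*\equiv-\frac{2\dot H+3H^2}{\varkappa}-p_m\ ,
\label{E1}
\end{equation}
or equivalently
\begin{equation}
X=X_*\equiv6\varkappa a^2(\varepsilon_*-p_*)\ ,\qquad Y=Y_*\equiv2\varkappa a^2(\varepsilon_*+3p_*)\ .
\label{E2}
\end{equation}
The required source $(\varepsilon_*,p_*)$ is conserved for every expansion law. Conversely, any smooth conserved pair can play its role.

\subsection{Regular States}\label{reg}

In each sector, any functions with
\begin{equation}
\nu\geqslant0\ ,\qquad |u|^2\leqslant\nu(\nu+1)
\label{pos}
\end{equation}
define a homogeneous isotropic Gaussian state of zero mean \cite{LR}. It is a squeezed thermal state of each pair of oscillators with opposite momenta.

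We call the state of a sector {\it classical} if $|u|\leqslant\nu$. These are exactly the values attained by the isotropic state vectors of \cite{MUV}, which are products over single oscillators. Indeed, for a product $u=\langle\hat c_{-{\bf k}-\sigma}\rangle\langle\hat c_{{\bf k}\sigma}\rangle$, and $|\langle\hat c\rangle|^2\leqslant\nu$. Conversely, one may put each oscillator in a squeezed vacuum with mean number $\nu-|u|$ and displace it by $\sqrt u$.

For a measurable function of $k$ put
\[
\|A\|_j=\int_0^\infty k^j|A(k)|\,dk\ .
\]
We call the function {\it regular} if it vanishes near $k=0$ and all these norms are finite. A state is regular if $\nu_g$ and $\nu_{gh}$ are. Since $|u|\leqslant\nu+\sqrt\nu$, the Cauchy--Schwarz inequality shows that $u_g$ and $u_{gh}$ are then regular too. A regular state has a finite number of gravitons and of ghosts per unit volume.

It is convenient to remove the dependence on the basis. Choose an origin $\eta=0$ in $I$ and define $e_k$ by
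\[
e_k''+(k^2-V)e_k=0\ ,\qquad e_k(0)=1\ ,\qquad e_k'(0)=ik\ .
\]
Then
\begin{equation}
P_k\equiv\frac{k^2a^2}{2\pi^2}W_{\bf k}=A(k)|e_k|^2+2\re\left[B(k)e_k^2\right]
\label{P}
\end{equation}
with $A$ real and $B$ complex. We have $af_k=(2k)^{-1/2}(\alpha_ke_k^*+\beta_ke_k)$ with $|\alpha_k|^2-|\beta_k|^2=1$. By (\ref{uv}), $\alpha_k$ and $\beta_k$ are bounded on every half--line $k\geqslant k_*>0$. Hence the linear map from $(\nu_g-\nu_{gh},u_g-u_{gh})$ to $(A,B)/k$ and its inverse are bounded there, and both preserve regularity.

Formulas (\ref{W}) and (\ref{P}) express one quadratic form in two bases. In terms of two real modes,
\[
W_{\bf k}=\sum_{i,l}M_{il}\,y_iy_l\ ,\qquad \Pi_{\bf k}=\sum_{i,l}M_{il}\,y_i'y_l'\ .
\]
The matrix $M$ is non--negative if and only if $A\geqslant2|B|$, and also if and only if $\nu_g-\nu_{gh}\geqslant|u_g-u_{gh}|$. In this case we call the pair $(A,B)$ {\it positive}. Two facts follow.

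(i) A regular positive pair is realized by a regular classical graviton state with the ghosts in their vacuum.

(ii) Every regular pair is a difference of two regular positive pairs,
\begin{equation}
(A,B)=(|A|+2|B|,\ B)-(|A|+2|B|-A,\ 0)\ .
\label{split}
\end{equation}
We assign the first to the gravitons and the second to the ghosts. The pair is then realized by a regular state vector of the product form used in \cite{MUV}.

On compact intervals $|e_k^{(j)}|\leqslant C_jk^j$ for $k\geqslant k_*$; see (\ref{K}) below. Therefore all moments of a regular state converge absolutely and may be differentiated under the integral sign any number of times.

\section{BBGKY Chain and Its General Solution}\label{chain}

Any product of two solutions of $v''+(k^2-V)v=0$, and hence $P_k$, satisfies
\begin{equation}
P'''+4(k^2-V)P'-2V'P=0\ .
\label{third}
\end{equation}
The functions $F_j=\int k^{2j}P_k\,dk=a^{2j+2}W_j$ therefore obey
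\begin{equation}
F_j'''-4VF_j'-2V'F_j+4F_{j+1}'=0\ ,\qquad j=0,1,2,\ldots
\label{len}
\end{equation}
This is the recursion known from the Korteweg--de Vries hierarchy \cite{GD}. In physical time it reads
\begin{equation}
\frac{d}{dt}\,a^3\frac{d}{dt}\,a^3\frac{d}{dt}\left(a^{2j}W_j\right)+4a^2\frac{d}{dt}\left(a^{2j+4}W_{j+1}\right)=0\ .
\label{bbgky}
\end{equation}
Expanding the derivatives gives the chain in the form of \cite{MUV}, Section V\,A. There $W_0$ appears only through $D$. Given $D$, we take for $W_0$ any solution of $W_0''+2hW_0'=a^2D$.

By (\ref{ep}) and (\ref{XY}), Einstein's equations are equivalent to
\begin{equation}
D=8\varkappa(3p_*-\varepsilon_*)\ ,\qquad W_1=6\varkappa(\varepsilon_*-p_*)\ .
\label{DW}
\end{equation}
With these values, the equation $j=0$ of the chain becomes
\[
\dot D+6HD+4\dot W_1+16HW_1=16\varkappa\left[\dot\varepsilon_*+3H(\varepsilon_*+p_*)\right]=0\ ,
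\]
which holds for every $a$. Each further equation determines the next moment by one quadrature:
\begin{equation}
F_{j+1}(\eta)=F_{j+1}(0)-\frac14\int_0^\eta\left(F_j'''-4VF_j'-2V'F_j\right)d\eta\ ,\qquad j\geqslant1\ .
\label{quad}
\end{equation}
We have proved the following.

\medskip
{\bf Result 1.} {\it For every expansion law and every sequence of numbers $W_2(0),W_3(0),\ldots$, the BBGKY chain and Einstein's equations have exactly one solution $D,W_1,W_2,\ldots$ on the whole of $I$. It is given by (\ref{DW}) and (\ref{quad}), and every smooth solution has this form.}
\medskip

In particular, the initial value problem for the chain, posed in Section V\,E of \cite{MUV}, does not have a unique solution. Two expansion laws that agree for $\eta\leqslant0$ and differ later give solutions with identical initial data. This does not conflict with the uniqueness theorem of \cite{GS}, where the growth of the moments with $j$ is restricted.

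Result 1 is elementary. The substantial question is which of these solutions are moments of a quantum state.

\section{Exact Solutions: Construction of State Vectors}\label{states}

\subsection{Expansion in Squares of Modes}\label{sq}

Let $J\subset I$ be a compact interval. We put the origin at its midpoint, so that $J=[-T,T]$, and fix any $k_*>0$. In Section \ref{transf} we show that
\begin{equation}
e_k^2(\eta)=e^{2ik\eta}+\int_0^\eta\left[L_+(\eta,y)e^{2iky}+L_-(\eta,y)e^{-2iky}\right]dy\ ,
\label{L}
\end{equation}
where the kernels $L_\pm$ are real, smooth and independent of $k$. For a regular function $B$ put
\[
\phi_B(\eta)=2\re\int_0^\infty B(k)e^{2ik\eta}dk\ .
\]
Then
\begin{equation}
2\re\int_0^\infty Be_k^2\,dk={\cal V}\phi_B\ ,\qquad
({\cal V}\phi)(\eta)=\phi(\eta)+\int_0^\eta\left[L_+(\eta,y)\phi(y)+L_-(\eta,y)\phi(-y)\right]dy\ .
\label{Vol}
\end{equation}

The operator ${\cal V}$ is of Volterra type. The $n$--th power of its integral part has norm at most $(CT)^n/n!$ on $C(J)$, so ${\cal V}$ is invertible on $C(J)$. The integral part also maps $C^r(J)$ boundedly into $C^{r+1}(J)$. By induction on $r$, the inverse ${\cal V}^{-1}$ is bounded on every $C^r(J)$. The bounds depend only on $J$ and on bounds for the derivatives of $L_\pm$.

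In Section \ref{gap} we show that every real $\phi\in C^\infty(J)$ equals $\phi_B$ on $J$ for some $B$ supported in $k\geqslant k_*$. This $B$ depends linearly on $\phi$ and satisfies $\|B\|_j\leqslant C_j\|\phi\|_{C^{j+1}(J)}$. Composing with ${\cal V}^{-1}$, we obtain a linear operator ${\cal B}$ from real smooth functions on $J$ to regular functions supported in $k\geqslant k_*$, such that
\begin{equation}
2\re\int_{k_*}^\infty({\cal B}F)(k)\,e_k^2\,dk=F\quad\text{on }J\ ,\qquad
\|{\cal B}F\|_j\leqslant C_j\|F\|_{C^{j+1}(J)}\ .
\label{B}
\end{equation}

\subsection{State Vector for an Arbitrary Solution of the Chain}

At the origin, $|e_k|^2=e_k^2=1$, while $(|e_k|^2)''=2V$ and $(e_k^2)''=2V-4k^2$. Therefore (\ref{P}) gives
\[
k^2A(k)=\tfrac14P_k''(0)+\left[k^2-\tfrac12V(0)\right]P_k(0)\ .
\]
Multiplying by $k^{2j}$ and integrating, we find that every regular pair obeys the sum rules
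\begin{equation}
\int_0^\infty k^{2j+2}A\,dk=\tfrac14F_j''(0)-\tfrac12V(0)F_j(0)+F_{j+1}(0)\ ,\qquad j\geqslant0\ .
\label{sum}
\end{equation}

Now let $F_0,F_1,\ldots$ be any smooth solution of (\ref{len}). By Section \ref{mom}, there is a real regular $A$, supported in $k\geqslant k_*$, that satisfies all the conditions (\ref{sum}). Put
\begin{equation}
B={\cal B}\left(F_0-\int_0^\infty A|e_k|^2dk\right)\ ,
\label{choice}
\end{equation}
and let $\tilde F_j$ be the moments of the pair $(A,B)$.

By (\ref{B}), $\tilde F_0=F_0$ on $J$. Suppose that $\tilde F_j=F_j$ on $J$. Both sequences solve (\ref{len}), so $\tilde F_{j+1}'=F_{j+1}'$. Both satisfy (\ref{sum}) with the same $A$, so $\tilde F_{j+1}(0)=F_{j+1}(0)$. By induction all the moments coincide on $J$. Fact (ii) of Section \ref{reg} supplies the state vector.

\medskip
{\bf Result 2.} {\it Let a smooth solution of the BBGKY chain, a compact interval $J\subset I$ and a number $k_*>0$ be given. There is a regular graviton--ghost state vector, with no quanta at $k<k_*$, all of whose moments coincide on $J$ with those of the given solution. In particular, every expansion law is an exact self--consistent solution of the operator equations on every compact interval.}
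\medskip

The argument also describes all regular spectral functions with the given moments on $J$. They are the pairs for which $A$ satisfies (\ref{sum}) and $\phi_B={\cal V}^{-1}(F_0-\int A|e_k|^2dk)$ on $J$.

Since $k_*$ is arbitrary, the geometry does not fix the wavelengths of the condensate. They can all be made much shorter than the horizon scale.

\subsection{The Known Solutions and Transitions between Them}

Here we put $\varepsilon_m=p_m=0$.

(i) {\it De Sitter space.} For $a=-1/H\eta$ no integral equation has to be solved. The modes $y_k=(1-ik\eta)e^{ik\eta}$ satisfy
\[
y_k^2=\left(1-\eta\partial_\eta+\tfrac14\eta^2\partial_\eta^2\right)e^{2ik\eta}\ .
\]
Let $J$ be a compact subinterval of $\eta<0$. By Section \ref{gap}, there is a regular $B$ with $\phi_B=32\ln|\eta|$ on $J$. For the spectral function $k^2W_{\bf k}/2\pi^2=2\re(By_k^2)$ we get
\[
a^{2j}W_j=\left(1-\eta\partial_\eta+\tfrac14\eta^2\partial_\eta^2\right)\left(-\tfrac14\partial_\eta^2\right)^j\phi_B\ .
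\]
On $J$ this gives $W_0=32\ln|\eta|-40$, and
\begin{equation}
D=-96H^2\ ,\qquad W_j=\frac{16(-1)^{j+1}}{4^j}(2j-1)!\,(2j+1)(j+2)H^{2j}\ ,\quad j\geqslant1\ .
\end{equation}
In particular $W_1=36H^2$, as (\ref{DW}) requires. These are precisely the De Sitter moments of \cite{MUV}, now obtained from absolutely convergent integrals.

(ii) {\it The accelerating solution.} In Section VII of \cite{MUV} it was argued that the solution $a=a_0\exp(k_0^2\eta^2/4)$ has no realization by operators in real time. This motivated additional postulates about imaginary time. Result 2 realizes this solution in real time on every compact interval, with its entire alternating sequence of moments. Alternation of signs is thus not by itself evidence of instantons.

(iii) {\it Transitions.} Take segments of the scale factors of any two of the three known solutions, with any parameters, and join them by a smooth positive function. By Result 2, a single state supports the whole evolution. Transitions of finite duration therefore exist within the one--loop theory, in either direction. They require none of the relations between parameters which arise when the solutions are matched at a single instant.

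\subsection{Impossibility of Eternal Acceleration with Unbounded $\dot a$}

A real solution of (\ref{mode}) satisfies
\[
(y'^2+k^2y^2)'=-4hy'^2\ .
\]
A non--negative matrix $M$ is a sum of two non--negative matrices of rank at most one. Hence $a^2\varepsilon_g$ is non--negative for a positive spectral function, and it does not increase while $H\geqslant0$.

Call a condensate {\it of finite energy} if its spectral function is a difference of two positive ones, whose energy densities $\varepsilon_\pm$ are finite at some time $t_0$. By (\ref{split}), this includes all regular states. It also includes spectra concentrated at finitely many wave numbers. Applying the monotonicity to both parts gives the following.

\medskip
{\bf Result 3.} {\it If $H\geqslant0$ for $t\geqslant t_0$, a condensate of finite energy obeys}
\begin{equation}
a^2(t)\,|\varepsilon_g(t)|\leqslant a^2(t_0)\max\left\{\varepsilon_+(t_0),\varepsilon_-(t_0)\right\}\ ,\qquad t\geqslant t_0\ .
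\label{bound}
\end{equation}
{\it If there is no other source, $\dot a$ is therefore bounded.}
\medskip

In both solutions (i) and (ii), $\dot a\to\infty$. Neither is supported for all future time by a condensate of finite energy, so $J$ cannot be replaced by $I$ in Result 2. The bound also measures the cost of a long De Sitter stage. To last ${\cal N}$ $e$--folds, it must start with $\varepsilon_+\geqslant e^{2{\cal N}}\varepsilon_g$, almost all of which is cancelled by the ghosts.

\section{Gravitons with No Ghost Excitations}\label{noghost}

In this Section the ghosts remain in their vacuum and serve only to subtract the zero--point terms. We must now solve (\ref{E2}) subject to a positivity condition at every $k$.

\subsection{Classical Ensembles}\label{class}

For a classical graviton state the matrix $M$ is non--negative, so $X\geqslant0$ and $Y\geqslant0$. By (\ref{ep}), this means $-\varepsilon_g/3\leqslant p_g\leqslant\varepsilon_g$. We show that, away from the endpoints, this is the only local restriction.

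\medskip
{\bf Result 4.} {\it Suppose that $-\varepsilon_*/3<p_*<\varepsilon_*$ at some instant. Then there is a regular classical graviton state, with the ghosts in their vacuum, for which Einstein's equations hold exactly on an interval around that instant.}
\medskip

Let the instant be $\eta=0$. The hypothesis says that $X_*(0)>0$ and $Y_*(0)>0$. The proof has four steps.

(i) {\it Reduction and rescaling.} Put $\delta=\min\{X_*(0),Y_*(0)\}$. Let $y_1,y_2$ be the real modes whose values $(y,y')$ at the origin are $(1,0)$ and $(0,1)$. Take $W_{\bf k}=c_1y_1^2+c_2y_2^2$ for $1\leqslant k\leqslant2$, and zero otherwise. We can choose $c_1,c_2\geqslant0$ so that this positive spectral function has $X(0)=X_*(0)-\delta$ and $Y(0)=Y_*(0)-\delta$. Subtracting its contribution leaves a smooth conserved source. Since sums of positive pairs are positive, we may assume from now on that
\begin{equation}
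X_*(0)=Y_*(0)=\delta>0\ .
\label{delta}
\end{equation}

For small $T$, consider on $J=[-1,1]$ the expansion law $a_T(\eta)=a(T\eta)/a(0)$. It has $h_T=Th(T\eta)$ and $V_T=T^2V(T\eta)$. If $y(\eta)$ is a mode of $a_T$ with wave number $k$, then $y(\eta/T)$ is a mode of $a$ with wave number $k/T$. It therefore suffices to find a regular positive pair for $a_T$ with
\begin{equation}
X(\eta)=X_*(T\eta)\ ,\qquad Y(\eta)=Y_*(T\eta)\qquad\text{on }J\ .
\label{target}
\end{equation}
After multiplication by a positive constant, it solves the original problem on $[-T,T]$.

In the rest of the proof, $e_k$ and ${\cal B}$ refer to $a_T$, and $k_*=1$. The kernels in (\ref{L}) are now $TL_\pm(T\eta,Ty)$. Hence the constants in (\ref{B}) can be taken independent of $T$, as can all the constants below.

(ii) {\it A smoothing estimate.} By (\ref{L}), the function $R=|e_k|^2$ is bounded on $J$ uniformly in $k$ and $T$. It solves (\ref{third}) with $R(0)=1$, $R'(0)=0$ and $R''(0)=2V_T(0)$. Therefore
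\begin{equation}
R'(\eta)=\frac{V_T(0)}{k}\sin2k\eta+\frac1k\int_0^\eta\sin2k(\eta-y)\left[2V_TR'+V_T'R\right](y)\,dy\ .
\label{Rint}
\end{equation}
For $k\geqslant1$, Gronwall's inequality gives $|R'|\leqslant CT^2/k$. Differentiating (\ref{Rint}) gives $|R''|\leqslant CT^2$. Equation (\ref{third}) then yields, by induction, $|R^{(r)}|\leqslant C_rT^2k^{r-2}$ for all $r\geqslant1$. Also $\|a_T^2-1\|_{C^r(J)}\leqslant C_rT$. Thus
\begin{equation}
\bigl\||e_k|^2-a_T^2\bigr\|_{C^{j+2}(J)}\leqslant C_jTk^j\ ,\qquad k\geqslant1\ ,\quad j\geqslant0\ .
\label{two}
\end{equation}

For real regular $A$ supported in $k\geqslant1$, define
\[
{\cal R}A={\cal B}\left(\int_1^\infty A(k)\left(|e_k|^2-a_T^2\right)dk\right)\ .
\]
Estimate (\ref{two}) gains two powers of $k$, while (\ref{B}) loses one. Consequently
\begin{equation}
\|{\cal R}A\|_{j+1}\leqslant C_jT\|A\|_j\ .
\label{gain}
\end{equation}
Since $\|A\|_1\leqslant\|A\|_2$, we can take $T$ so small that $\|{\cal R}A\|_2\leqslant\frac14\|A\|_2$.

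(iii) {\it The positive iteration.} Let $F$ be a real smooth function on $J$. Let $A_0$ be any regular function supported in $k\geqslant1$ with $A_0\geqslant2|{\cal B}F|$. Define
\begin{equation}
A_{n+1}=2|{\cal R}A_n|\ ,\qquad A=\sum_{n=0}^\infty A_n\ ,\qquad B={\cal B}F-{\cal R}A\ .
\label{iter}
\end{equation}
Each $A_n$ is regular, and $\|A_n\|_2\leqslant2^{-n}\|A_0\|_2$. Applying (\ref{gain}) $r$ times gives
\[
\|A_{n+r}\|_{2+r}\leqslant C_r2^{-n}\|A_0\|_2\ .
\]
The series therefore converges in every norm $\|\cdot\|_j$, with no further restriction on $T$. The pair $(A,B)$ is regular, and $\|A\|_2\leqslant2\|A_0\|_2$. It is positive, because
\[
2|B|\leqslant2|{\cal B}F|+\sum_{n=0}^\infty2|{\cal R}A_n|\leqslant A_0+\sum_{n=0}^\infty A_{n+1}=A\ .
\]
By (\ref{B}), its zeroth moment on $J$ is given by
\[
a_T^2W_0=\int A|e_k|^2dk+F-\int A\left(|e_k|^2-a_T^2\right)dk=F+a_T^2\|A\|_0\ .
\]
Thus positivity has cost only an additive constant in $W_0$, which drops out of (\ref{XY}):
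\begin{equation}
2(Y-X)=Z''+2h_TZ'\ ,\qquad Z=F/a_T^2\ .
\label{diff}
\end{equation}
Finally, $2|B|\leqslant A$ and the initial data of $e_k$ give
\begin{equation}
(X+Y)(0)\leqslant2\int A\left[2k^2+h_T^2(0)\right]dk\leqslant C\|A_0\|_2\ .
\label{small}
\end{equation}

(iv) {\it Matching the source.} We use the iteration twice. First, let $Z$ solve
\[
Z''+2h_TZ'=2(Y_*-X_*)(T\eta)\ ,\qquad Z(0)=Z'(0)=0\ .
\]
By (\ref{delta}), the right--hand side is $O(T)$ in $C^1(J)$. Hence $F=a_T^2Z$ is $O(T)$ in $C^3(J)$. Take $A_0=2|{\cal B}F|$, so that $\|A_0\|_2=O(T)$. The resulting pair has the required difference $Y-X$. By (\ref{small}), it has $(X+Y)(0)<2\delta$ if $T$ is small enough. We fix such a $T$.

Second, take $F=0$ and let $A_0$ be the indicator function of $[1,2]$. By (\ref{diff}), the resulting positive pair has $Y=X$ throughout $J$. It is not zero, so it has $(X+Y)(0)>0$.

Add a positive multiple of the second pair to the first, so that $(X+Y)(0)=2\delta$. The conservation law can be written as
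\[
(X+Y)'+2h_T(X+Y)=-2h_T(Y-X)\ .
\]
It holds both for the constructed pair and for the right--hand sides of (\ref{target}). The two have the same $Y-X$ and the same initial value of $X+Y$, so they coincide on $J$. This proves (\ref{target}) and Result 4.

The Planck constant does not enter this construction. For gravitons with no other source, the hypothesis is $0<q<2$, where $q=-a\ddot a/\dot a^2$. Thus every smooth deceleration history with values in this range is produced, locally in time, by an ordinary ensemble of linear gravitational waves.

\subsection{Squeezed States}\label{squeeze}

The general condition (\ref{pos}) allows $X$ and $Y$ to be negative. It is well known that quantum energy densities at a point are not positive \cite{EGJ}, and that the instantaneous ground state differs from the adiabatic vacuum at short wavelengths \cite{Fulling}. We need a homogeneous state in which $X$ and $Y$ are both arbitrarily negative at a given instant $\eta=0$.

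Any numbers $\tilde\epsilon_k>0$ and real $\tilde s_k$ define, through (\ref{es}) at $\eta=0$, a normalized mode $\tilde f_k$. The vacuum of these modes is a pure Gaussian graviton state with $W_{\bf k}=8\varkappa\hbar(|\tilde f_k|^2-|f_k|^2)$. Below, $\tilde f_k$ differs from $f_k$ only on two bounded intervals of $k$, so the state is regular. At $\eta=0$ put
\[
x_k=k^2a^2|f_k|^2=\frac{k^2}{2\epsilon_k}\ ,\qquad
z_k=a^2|f_k'|^2=\frac{\epsilon_k^2+s_k^2}{2\epsilon_k}\ ,\qquad
x_k+z_k=k+\frac{(\epsilon_k-k)^2+s_k^2}{2\epsilon_k}\ .
\]
With $c_0=4\varkappa\hbar/\pi^2a^2(0)$, we have
\[
X(0)=c_0\int k^2(\tilde x_k-x_k)\,dk\ ,\qquad Y(0)=c_0\int k^2(\tilde z_k-z_k)\,dk\ .
\]

First take $\tilde\epsilon_k=k$ and $\tilde s_k=0$ for $1\leqslant k\leqslant k_1$. Then
\begin{equation}
(X+Y)(0)=-c_0\int_1^{k_1}k^2\,\frac{(\epsilon_k-k)^2+s_k^2}{2\epsilon_k}\,dk\ .
\label{neg}
\end{equation}
We now use (\ref{uv}). If $h(0)\neq0$, the integrand grows as $h^2k/2$. If $V(0)\neq0$, it is at least $V^2(1+o(1))/8k$. In either case (\ref{neg}) tends to $-\infty$ as $k_1\to\infty$. The condition $(h,V)\neq(0,0)$ is the same as $(H,\dot H)\neq(0,0)$.

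Next we share this negative amount between $X$ and $Y$. Fix $k_1$ and take $k_2>k_1$. For $k_2\leqslant k\leqslant2k_2$ put
\[
\tilde\epsilon_k=e^{-r}\epsilon_k\ ,\qquad\tilde s_k=e^{-r}s_k\ ,\qquad r=\gamma/k_2^4\ .
\]
Then $\tilde x_k=e^rx_k$ and $\tilde z_k=e^{-r}z_k$. Both $x_k$ and $z_k$ are asymptotic to $k/2$. As $k_2\to\infty$, the changes in $X(0)$ and $Y(0)$ therefore tend to $+15c_0\gamma/8$ and $-15c_0\gamma/8$. For a suitable $\gamma$, both $X(0)$ and $Y(0)$ tend to one half of (\ref{neg}).

Taking first $k_1$ and then $k_2$ large, we obtain a regular state $(\nu_1,u_1)$ with $X(0)<X_*(0)$ and $Y(0)<Y_*(0)$. The remainder $(X_*-X,\,Y_*-Y)$ is smooth and conserved, and both its components are positive at the origin. By Result 4, it is produced near the origin by a regular classical state $(\nu_2,u_2)$.

The observables are linear in $(\nu,u)$, so it remains to check (\ref{pos}) for the sum. Since $2\sqrt{\nu_1(\nu_1+1)}\leqslant2\nu_1+1$,
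\[
|u_1+u_2|^2\leqslant\left(\sqrt{\nu_1(\nu_1+1)}+\nu_2\right)^2\leqslant(\nu_1+\nu_2)(\nu_1+\nu_2+1)\ .
\]

\medskip
{\bf Result 5.} {\it Let $a$ be any expansion law, and consider an instant at which $H$ and $\dot H$ do not both vanish. There is a regular Gaussian graviton state, with the ghosts in their vacuum, for which Einstein's equations hold exactly on an interval around that instant.}
\medskip

The condition on $H$ and $\dot H$ cannot simply be omitted. In Minkowski space with the usual basis, $\varepsilon_g=2\hbar a^{-4}\sum_{\bf k}k\nu_g\geqslant0$, so no graviton state cancels a positive $\Lambda$--term.

\subsection{Conventional Semiclassical Gravity}

Consider a real massless minimally coupled scalar field, with no ghosts. Its energy--momentum tensor is renormalized by Hadamard point splitting, with any fixed values of the renormalization constants. We use two standard facts.

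(a) A two--point function that has Hadamard form near one Cauchy surface has it everywhere \cite{FSW}.

(b) In a Hadamard state the renormalized tensor is smooth, covariant and conserved. Its difference between two Hadamard states is given by the classical expression applied to the smooth difference of the two--point functions \cite{Wald}.

Following \cite{FNW}, keep $a$ unchanged near the instant of interest and extend it so that it is constant in the remote past. By (a), the Minkowski vacuum of that region defines a homogeneous isotropic Hadamard state $\omega_0$. Its modes satisfy (\ref{uv}), as shown in Section \ref{vac}. By (b), its renormalized energy density and pressure are smooth and conserved. We include them in $(\varepsilon_m,p_m)$.

Now take a Gaussian state with regular $(\nu,u)$ relative to $\omega_0$. Its two--point function differs from that of $\omega_0$ by
\[
2\hbar\sum_{\bf k}\frac{\sin kr}{kr}\,\re\left[\nu f_k(\eta_1)f_k^*(\eta_2)+uf_k(\eta_1)f_k(\eta_2)\right]\ ,\qquad r=|{\bf x}_1-{\bf x}_2|\ .
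\]
Each derivative costs at most one power of $k$. The difference is therefore smooth, and the state is Hadamard. By (b), its additional energy density and pressure are one half of those in (\ref{ep}), since there is one polarization instead of two. Applying Result 5 to twice the required source gives the following.

\medskip
{\bf Result 6.} {\it Near any instant at which $H$ and $\dot H$ do not both vanish, every smooth flat isotropic metric solves the semiclassical Einstein equations for a massless minimally coupled scalar field in some homogeneous isotropic quasi--free Hadamard state. This holds for any cosmological constant and any renormalization constants.}

\section{Discussion}\label{disc}

Three points define the scope of these results.

(i) {\it The results concern the equations as they stand.} Results 1--3 take the ghost sector of \cite{MUV} as given and do not decide whether excited ghosts are physical. They show that, once such excitations are allowed, self--consistency places no restriction on a finite stretch of cosmological history. Any prediction must come from a rule for selecting the state. We have not examined whether higher loops or fluctuations of the energy--momentum tensor are small in the states constructed here.

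(ii) {\it The ghost--free results are local in time.} We have not determined the longest intervals in Results 4--6, and Result 4 leaves the endpoints $p_*=-\varepsilon_*/3$ and $p_*=\varepsilon_*$ open. Time averages of the energy density in Hadamard states are bounded from below \cite{Fewster,Olbermann}. One should therefore expect very short intervals when the classical inequalities are strongly violated. We do not propose Results 5 and 6 as a model of dark energy.

(iii) {\it Conformal non--invariance is essential.} For a conformally coupled massless field, an isotropic state enters the cosmological equations through a single radiation constant (see, e.g., \cite{KM}). For gravitons, the trace of the energy--momentum tensor contains the pair correlations $B(k)$. By (\ref{B}), these can generate any smooth function of time on a compact interval.

\section{Conclusion}

1. The smooth solutions of the BBGKY chain and Einstein's equations are parameterized by an arbitrary scale factor and an arbitrary sequence of constants.

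2. On every compact time interval, each of these solutions is realized in real time by a graviton--ghost state vector with absolutely convergent moments.

3. In an expanding Universe, the energy density of a condensate of finite energy is bounded by a multiple of $a^{-2}$. The De Sitter and accelerating solutions can last for any finite time, but such a condensate cannot sustain them forever.

4. With the ghosts in their vacuum, classical graviton ensembles locally produce every conserved source with $-\varepsilon/3<p<\varepsilon$, and none outside the closed range.

5. With squeezed states, every expansion law is locally self--consistent wherever $(H,\dot H)\neq(0,0)$. The same holds in conventional semiclassical gravity for a massless minimally coupled field in a Hadamard state.

\section{APPENDIX. Auxiliary Constructions}

\subsection{Transformation Operator}\label{transf}

The construction is that of \cite{Marchenko}, Chapter 1. Extend $V$ smoothly from $J$ to the real line and consider the equation
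\[
G(\xi,\zeta)=\frac12\int_0^\xi V(\xi_1)\,d\xi_1+\int_0^\xi d\xi_1\int_0^\zeta d\zeta_1\,V(\xi_1+\zeta_1)\,G(\xi_1,\zeta_1)\ .
\]
On a bounded rectangle, the $n$--th term of the iteration series is at most $C^{n+1}|\xi\zeta|^n/(n!)^2$. Hence a real continuous solution exists. If $G$ is of class $C^r$, the right--hand side is of class $C^{r+1}$, so $G$ is smooth.

The function $K(\eta,z)=G\left(\frac{\eta+z}{2},\frac{\eta-z}{2}\right)$ satisfies
\[
K_{\eta\eta}-K_{zz}=V(\eta)K\ ,\qquad K(\eta,\eta)=\frac12\int_0^\eta V\ ,\qquad K(\eta,-\eta)=0\ .
\]
Two integrations by parts show that
\begin{equation}
e_k(\eta)=e^{ik\eta}+\int_{-\eta}^\eta K(\eta,z)e^{ikz}dz
\label{K}
\end{equation}
solves $e_k''+k^2e_k=Ve_k$ with the required initial data. Squaring (\ref{K}) gives (\ref{L}) with
\begin{align*}
L_+(\eta,y)&=4K(\eta,2y-\eta)+2\int_{2y-\eta}^\eta K(\eta,z)K(\eta,2y-z)\,dz\ ,\\
L_-(\eta,y)&=2\int_{2y-\eta}^\eta K(\eta,-z)K(\eta,z-2y)\,dz\ .
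\end{align*}
The integrals are oriented, and the formulas hold for both signs of $\eta$.

\subsection{Removal of Long Waves}\label{gap}

Let $J$ be any compact interval. There is a linear operator $E$ that extends smooth functions on $J$ to smooth functions supported in a fixed compact set, and that is bounded in every $C^r$ norm \cite{Seeley}.

Choose smooth compactly supported functions $\chi(\eta)$ and $b(k)$ with values in $[0,1]$. We require that $\chi=1$ on $J$, that $b$ be even, and that $b=1$ on $[-k_*,k_*]$. Write Fourier integrals as $g(\eta)=\int_{-\infty}^\infty\hat g(k)e^{2ik\eta}dk$, and let $S$ be the operator that multiplies $\hat g$ by $b$.

The operator $\chi S\chi$ has a real, smooth, compactly supported kernel. On $L^2$ it is compact, self--adjoint and non--negative, with norm at most one. Suppose that $\chi S\chi g=g$. Then
\[
\|g\|^2=(\chi g,S\chi g)\leqslant\|\chi g\|^2\leqslant\|g\|^2\ .
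\]
Equality forces $\widehat{\chi g}$ to vanish wherever $b<1$. But $\widehat{\chi g}$ is an entire function, so $\chi g=0$ and $g=0$. The norm of $\chi S\chi$ is therefore less than one.

Given a real $\phi\in C^\infty(J)$, put $g=(1-\chi S\chi)^{-1}E\phi$. The identity $g=E\phi+\chi S\chi g$ shows that $g$ is real, smooth and supported in a fixed compact set, with $\|g\|_{C^r}\leqslant C_r\|\phi\|_{C^r(J)}$. Define
\[
B(k)=[1-b(k)]\,\widehat{\chi g}(k)\ ,\qquad k>0\ .
\]
Then $B$ vanishes for $k<k_*$, and $\phi_B=(1-S)\chi g$. On $J$ this equals $g-\chi S\chi g=\phi$. The Cauchy--Schwarz inequality and Plancherel's theorem give
\[
\|B\|_j\leqslant k_*^{-1/2}\left(\int k^{2j+2}|B|^2dk\right)^{1/2}\leqslant C_j\|\phi\|_{C^{j+1}(J)}\ .
\]

\subsection{Prescribed Moments}\label{mom}

Let real numbers $\mu_1,\mu_2,\ldots$ be given. We need a real regular $A$, supported in $k\geqslant k_*$, with $\int k^{2j}A\,dk=\mu_j$ for all $j\geqslant1$. This is a version of the theorem of Boas \cite{Boas}.

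Powers of $k$ are linearly independent. Hence there are real smooth functions $w_j$, supported in $[1,2]$, with $\int k^{2i}w_j\,dk=\delta_{ij}$ for $1\leqslant i\leqslant j$. Put
\[
A(k)=\sum_{j=1}^\infty d_j\lambda_j^{-2j-1}w_j(k/\lambda_j)\ .
\]
The $j$--th term does not change the moments of orders $2,\ldots,2j-2$, and it adds $d_j$ to the moment of order $2j$.

We proceed by induction on $j$. Choose $d_j$ so that the sum of the first $j$ terms has moment $\mu_j$ of order $2j$. The norm $\|\cdot\|_{2j-1}$ of the $j$--th term equals $|d_j|\,\|w_j\|_{2j-1}/\lambda_j$. Choose $\lambda_j\geqslant\max(1,k_*)$ so large that this is at most $2^{-j}$. All terms are supported in $k\geqslant1$, where the norms increase with their index. The series therefore converges in every norm and has the required moments.

\subsection{Vacuum Basis}\label{vac}

Extend $a$ from a compact interval to a smooth positive function on the real line that is constant for large negative $\eta$. In that region put $af_k=(2k)^{-1/2}e^{-ik\eta}$. The function $R=2ka^2|f_k|^2=k/\epsilon_k$ solves (\ref{third}) and equals one in the remote past. The difference $\Delta=R-1-V/2k^2$ vanishes there and satisfies
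\[
\Delta'''+4k^2\Delta'=4V\Delta'+2V'\Delta-\frac{V'''-6VV'}{2k^2}\ .
\]
We invert the left--hand side with the kernel $\sin2k(\eta-y)/2k$ and apply Gronwall's inequality to $|\Delta|+|\Delta'|$. This gives $\Delta,\Delta'=O(k^{-3})$ on compact intervals. Therefore
\[
\epsilon_k=\frac kR=k-\frac{V}{2k}+O(k^{-2})\ ,\qquad s_k=h-\frac{R'}{2R}=h+O(k^{-2})\ ,
\]
which proves (\ref{uv}).

\end{document}
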